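\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\title{Euclidean View-Obstruction in Dimensions Eight to Ten:\\
a Computer-Free Reduction to Finitely Many Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_n$ be the square of the critical radius at which balls centered
on $(1/2+\Z)^n$ obstruct all positive rays. Tan and Zhang proved with
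computer assistance that $\Delta_8=8/17$, $\Delta_9=1087/1980$ and
$\Delta_{10}=7/11$. We prove by hand the lower bounds, the assertion that the
critical radius itself obstructs every ray, and the upper bounds for all rays
outside an explicit finite set. The rays in that set are not checked here,
so this paper simplifies part of the proof and is not a complete new proof.
The main tool is a gap theorem for rational subspaces, derived from the
Serre--Stark theorem on modular forms of weight $1/2$. It takes the place of
the computer searches through rational planes and removes the dependence on
dimension seven.
\end{abstract}

\section{Introduction}
\subsection{The geometric question}
Center a closed ball of fixed radius at each point of $\cC=(1/2+\Z)^n$. A
direction $u\in\R_{>0}^n$ is \emph{blocked} when some point $tu$ with $t>0$
lies in a ball. Take the infimum of the radii for which all such directions
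are blocked, and call its square $\Delta_n$.

A rational subspace $W\subseteq\R^n$ has \emph{full support} if no coordinate
vanishes identically on it. Write
\[
 \beta(W)=\dist(W,\cC)^2,\qquad \beta(v)=\beta(\R v)\quad(v\in\Z_{>0}^n).
\]
As recalled in Section~\ref{sec:geometry}, $\Delta_n$ is the supremum of
$\beta(v)$ over primitive positive integer vectors. Repeated coordinates are
permitted.

\subsection{Historical and modular context}
The question is due to Cusick \cite{Cusick}. Dumir, Hans-Gill and Wilker
developed its formulation through rational subspaces \cite{DHW}, and Kahlon
computed $\Delta_6$ and $\Delta_7$ \cite{K1}. The main theorem of Tan and
Zhang \cite[Theorem~1.1]{TZ} says that, for $n=8,9,10$, the constant
$\Delta_n$ is the number $T_n$ in Table~\ref{tab:data}, that $v^{(n)}$
attains it, and that the radius $\sqrt{\Delta_n}$ blocks every positive ray.

Their proof starts from $\Delta_7$. It bounds $\beta$ on rational planes with
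the help of large catalogues of directions, traverses polyhedra to bound
determinants, and ends with a census. Dimension ten also needs a search
through Gram matrices. Kahlon \cite{K2} has since given a much lighter proof,
which reaches dimension sixteen and treats both planes and lines by sieving
modulo primes. It is the simplest complete proof known to us. It also
assumes $\Delta_7$, and it uses a computer for the determinant bounds, the
planes and the lines.

Gritsenko, Skoruppa and Zagier \cite{GSZ} showed that $\beta(v)$ governs the
order at infinity of a product of Jacobi theta functions. They also studied
such \emph{theta blocks} in several variables. Skoruppa \cite{Sk85,Sk08}
showed how the Serre--Stark theorem controls Jacobi forms whose weight exceeds
half the rank by $1/2$. Wang \cite{Wang} proved that the holomorphic theta
blocks of weight exactly half the rank come from root systems. Our gap
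theorem is a short step from these sources, although we have not seen it
stated.

\subsection{Main results}
\begin{table}[ht]
\centering\small
\caption{The values and directions of \cite{TZ}, with the plane bounds $b_n$
and the norm bounds $A_n$ proved here.}\label{tab:data}
\vskip6pt
\begin{tabular}{cllll}
\toprule
$n$&$T_n$&$v^{(n)}$&$b_n$&$A_n$\\\midrule
8&$8/17$&$(1,2,3,4,5,7,9,11)$&$7/15$&$250\,000$\\
9&$1087/1980$&$(2,3,5,7,8,11,13,15,18)$&$13/24$&$800\,000$\\
10&$7/11$&$(1,1,2,3,4,5,6,7,8,9)$&$5/8$&$3\,100\,000$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Finite reduction]\label{thm:main}
Let $n\in\{8,9,10\}$.
\begin{enumerate}
\item[(i)] $\beta(v^{(n)})=T_n$.
\item[(ii)] A positive ray enters an open ball of radius $\sqrt{T_n}$ centered
on $\cC$, unless it is spanned by a primitive integer vector $v$ with
$\norm v^2<A_n$.
\item[(iii)] Some integer direction attains $\Delta_n$, closed balls of radius
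$\sqrt{\Delta_n}$ block every positive ray, and $T_n\le\Delta_n<(n-2)/12$.
\end{enumerate}
\end{theorem}

This falls short of the theorem of Tan and Zhang. What is missing is exactly
the finite statement
\begin{equation}\tag{F}\label{eq:F}
 \beta(v)\le T_n\quad\text{for all primitive }v\in\Z_{>0}^n
 \text{ with }\norm v^2<A_n.
\end{equation}
We do not prove \eqref{eq:F} and do not use it. Without it, part (iii) locates
each of the three constants to within $0.035$.

The reduction rests on a result valid in every dimension.

\begin{theorem}[Gap theorem]\label{thm:gap}
Let $W\subseteq\R^n$ be a rational subspace of dimension $d$ with full
support. If $\beta(W)>(n-d-1)/12$, then
\[
 \beta(W)=\frac{n-d-1}{12}+\frac1{2m}
\]
for an integer $m$ with at least two distinct prime factors. In particular,
$\beta(W)\le(n-d)/12$ in all cases.
\end{theorem}

The last inequality is the averaging lemma of \cite{TZ}, obtained here by a
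different route. The known values $\Delta_2=1/20$, $\Delta_3=3/28$,
$\Delta_4=11/60$ and $\Delta_6=107/312$ are the cases $d=1$ and
$m=10,21,30,52$.

\subsection{Proof strategy}
The averaging bound is already below $T_n$ when $d\ge3$, so planes are the
obstacle to a finite reduction. To a subspace we attach a space of modular
forms of weight $1/2$ whose least exponent records $\beta(W)$. Such forms are
unary theta series, and this gives Theorem~\ref{thm:gap}.

For planes, only $m=6$ and, in dimension nine, $m=10$ would reach $T_n$.
We exclude them by restricting to lines, where they would produce Jacobi
forms of weight one that do not exist. A rounding argument then turns the
plane bound into a bound for $\norm v^2$.

\section{Geometric reductions and the three directions}\label{sec:geometry}
Let $u\in\R_{>0}^n$, and let $W_u$ be the least rational subspace containing
it. By Kronecker's theorem, the ray through $u$ is dense in the compact torus
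$W_u/(W_u\cap\Z^n)$. Hence
\begin{equation}\label{eq:kronecker}
 \inf_{t>0}\dist(tu,\cC)^2=\beta(W_u).
\end{equation}
The space $W_u$ contains a positive integer vector $v$, and
$\beta(W_u)\le\beta(v)$. Therefore $\Delta_n=\sup_v\beta(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $A=\norm v^2$. The function $\dist(tv,\cC)$ is even and has period one.
The fractions $j/v_i$ cut $(0,1/2)$ into intervals. On each of them the point
of $\cC$ nearest to $tv$ is $z/2$, where $z_i=2\lfloor v_it\rfloor+1$. Its
squared distance from $\R v$ is
\[
 \frac{A\norm z^2-(v\cdot z)^2}{4A}.
\]
Each such number is at least $\beta(v)$. Equality holds for an interval whose
closure contains a minimizing time.

Initially $z=(1,\dots,1)$. When $t$ passes $j/v_i$, the number $\norm z^2$
increases by $8j$ and $v\cdot z$ increases by $2v_i$. The successive
numerators are as follows.
\begin{center}\small
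\begin{tabular}{ccp{0.74\textwidth}}
\toprule
$n$&$4A$&$A\norm z^2-(v\cdot z)^2$ for $v=v^{(n)}$\\\midrule
8&1224&684, 800, 620, 576, 764, 752, 716, 764, 848, 620, 716, 608, 684, 944,
1052, 576\\[3pt]
9&3960&2186, 2906, 2846, 2394, 2174, 2606, 2846, 2906, 2846, 2826, 2394, 2174,
2174, 2606, 2186, 2474, 3614, 3834, 2826, 2174, 2186, 2474, 3134, 3726, 4586,
4154, 2394, 2606, 3614, 3834, 3566, 2186\\[3pt]
10&1144&744, 1052, 1036, 888, 776, 844, 920, 776, 732, 780, 732, 728, 844,
744\\
\bottomrule
\end{tabular}
\end{center}
The minima are $576/1224=T_8$, $2174/3960=T_9$ and $728/1144=T_{10}$.
\end{proof}

\section{Theta blocks and the gap theorem}\label{sec:theta}
Write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$, with $\tau$ in the upper half-plane.
Let $G$ be the metaplectic double cover of $\mathrm{SL}_2(\Z)$. Let
$\varepsilon$ be the character by which $G$ acts on Dedekind's function $\eta$
in weight $1/2$.

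\subsection{Two modular inputs}
For $m\ge1$ put
\[
 \theta_{m,r}=\sum_{j\equiv r\ (2m)}q^{j^2/4m},\qquad
 O_m=\{a\bmod2m:a^2\equiv1\bmod4m\}.
\]
The first input is the Serre--Stark theorem \cite{SS}, in the form given by
Skoruppa \cite[Satz~1.8 and Satz~5.2]{Sk85}; see also \cite{Sk08}.

\begin{theorem}\label{thm:SS}
The holomorphic modular forms of weight $1/2$ on congruence subgroups form a
direct sum of pairwise non-isomorphic irreducible $G$-modules $U_{m,\chi}$.
Here $m\ge1$, and $\chi$ runs over the characters of $O_m$ with $\chi(-1)=1$.
The module $U_{m,\chi}$ lies in the span of the series
\[
 \sum_{a\in O_m}\chi(a)\theta_{m,ar}\qquad(r\bmod 2m).
\]
It contains the series with $r=1$, and it is the whole span when $m$ is
squarefree.
\end{theorem}

If $\chi$ is trivial, Poisson summation shows that the series with $r=1$
acquires a constant term under $\tau\mapsto-1/\tau$. If $m$ is one or a prime
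power, then $O_m=\{\pm1\}$, so $\chi$ is trivial. Thus a module $U_{m,\chi}$
of cusp forms has
\begin{equation}\label{eq:list}
 m\in\{6,10,12,14,15,\dots\},
\end{equation}
the set of integers with at least two distinct prime factors. The least
exponent of $q$ occurring in it is $1/(4m)$.

For each of $m=6$ and $m=10$ there is one such module. The first is $\C\eta$.
The second has the basis
\begin{equation}\label{eq:f}
 \begin{aligned}
 f_1&=\theta_{10,1}-\theta_{10,9}=q^{1/40}-q^{81/40}-\cdots,\\
 f_3&=\theta_{10,3}-\theta_{10,7}=q^{9/40}-q^{49/40}-\cdots.
 \end{aligned}
\end{equation}

Let $J_{1,N}(\varepsilon^h)$ denote the holomorphic Jacobi forms of weight
one, index $N$ and character $\varepsilon^h$ on the full modular group.
Holomorphy at infinity means that only terms $q^ae(rw)$ with $4Na\ge r^2$
occur. The second input is part of the classification of weight-one forms
stated in the section of \cite{GSZ} on weights $1/2$ and $1$. The case $h=16$
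is \cite[Theorem~11]{Sk08}.

\begin{theorem}\label{thm:one}
$J_{1,N}(\varepsilon^h)=0$ for every integer $N\ge1$ and every
$h\in\{16,18,20,22\}$.
\end{theorem}

\subsection{The theta block of a subspace}
Fix a rational subspace $W$ of dimension $d$ with full support. Put
$L=W\cap\Z^n$, and let $P$ be the orthogonal projection onto $W$. An element
$g\in G$ with lower row $(c,c')$ acts in weight $\kappa$ on functions of
$\tau$ and $z\in W\otimes\C$ by
\[
 (F|_\kappa g)(\tau,z)=(c\tau+c')^{-\kappa}\,
 e\Bigl(\frac{-c\,z\cdot z}{2(c\tau+c')}\Bigr)
 F\Bigl(g\tau,\frac z{c\tau+c'}\Bigr).
\]
Jacobi's function
\[
 \vartheta(\tau,w)=\sum_{x\in1/2+\Z}(-1)^{x-1/2}q^{x^2/2}e(xw)
 =2\pi i\,\eta^3w+O(w^3)
\]
has weight $1/2$, index $1/2$ and character $\varepsilon^3$. Hence
\[
 \Phi(\tau,z)=\eta^{-(n-d-1)}\prod_{i=1}^n\vartheta(\tau,z_i)
 \qquad(z\in W\otimes\C)
\]
has weight $(d+1)/2$ and character $\varepsilon^{2n+d+1}$.

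Expand the product as a sum over $x\in\cC$ and group the terms by $\mu=Px$.
With $s(x)=(-1)^{\sum(x_i-1/2)}$, this gives the theta decomposition
\begin{equation}\label{eq:decomp}
 \Phi=\sum_{\mu\in P\cC/L}h_\mu(\tau)\,\Theta_\mu(\tau,z),
\end{equation}
where a representative of each class is fixed and
\begin{align*}
 h_\mu&=\eta^{-(n-d-1)}\sum_{x\in\cC,\ Px=\mu}s(x)\,q^{\norm{x-\mu}^2/2},\\
 \Theta_\mu&=\sum_{\lambda\in L}(-1)^{\norm\lambda^2}
 q^{\norm{\mu+\lambda}^2/2}e\bigl((\mu+\lambda)\cdot z\bigr).
\end{align*}
The set $P\cC$ is a coset of the dual lattice of $L$, so the sum
\eqref{eq:decomp} is finite. For each $\tau$ the $\Theta_\mu$ are linearly
independent. By the classical theta transformation formula, their complex
span $\cT$ is stable under $G$ in weight $d/2$, and a congruence subgroup acts
trivially on it (compare \cite[\S5]{EZ} and \cite{Sk08}).

Comparing coefficients in \eqref{eq:decomp} shows that the span $U$ of the
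$h_\mu$ is stable under $G$ in weight $1/2$. It too is fixed by a congruence
subgroup.

\begin{lemma}\label{lem:order}
The least exponent of $q$ occurring in $U$ is
\[
 \alpha=\frac{\beta(W)}2-\frac{n-d-1}{24}.
\]
\end{lemma}
\begin{proof}
The formula for $h_\mu$ shows that no exponent is smaller. Choose $x\in\cC$ at
squared distance $\beta(W)$ from $W$, and put $\mu=Px$. Then $x$ is a point of
$\cC$ nearest to $\mu$. Every nearest point $x'$ satisfies $Px'=\mu$, because
\[
 \beta(W)=\norm{x'-\mu}^2\ge\beta(W)+\norm{Px'-\mu}^2.
\]
Suppose that the nearest point is not unique. Then some $\mu_i$ is an integer,
and one of $x\pm e_i$ is also nearest, where $e_i$ is the $i$th unit vector.
This forces $Pe_i=0$, contrary to full support. So $q^\alpha$ has coefficient
$\pm1$ in $h_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The hypothesis says that $\alpha>0$. Since $U$ is stable under $G$, its
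elements then vanish at every cusp. By Theorem~\ref{thm:SS}, $U$ is a direct
sum of modules $U_{m,\chi}$ with $m$ as in \eqref{eq:list}. Thus
$\alpha=1/(4m)$ for the largest $m$ that occurs. The final assertion follows
from $m\ge6$.
\end{proof}

\subsection{Restriction to rational lines}
We shall use Theorem~\ref{thm:one} in the following form.

\begin{lemma}\label{lem:restrict}
Let $F=\sum_\mu g_\mu(\tau)\Theta_\mu$, where the $g_\mu$ are holomorphic and
have $q$-expansions without negative exponents. Let $\ell\subseteq W$ be a
rational line. If the restriction of $F$ to $\ell\otimes\C$ has weight one and
character $\varepsilon^h$ with $h\in\{16,18,20,22\}$, then this restriction is
zero.
\end{lemma}
\begin{proof}
Take a nonzero $v\in2L$ on $\ell$. Then $F(\tau,wv)$ satisfies the modular and
elliptic transformation laws of integral index $N=\norm v^2/2$. Each of its
terms $q^ae(rw)$ has $r=\mu\cdot v$ and $a\ge\norm\mu^2/2$ for some
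$\mu\in P\cC$. The Cauchy--Schwarz inequality gives $4Na\ge r^2$. Hence
$F(\tau,wv)$ belongs to $J_{1,N}(\varepsilon^h)=0$.
\end{proof}

For $W=\R v$ and $n=8,9,10$, the nonzero function $\Phi$ has weight one and
character $\varepsilon^{2n+2}$. Lemma~\ref{lem:restrict} therefore forces
$\alpha<0$, that is,
\begin{equation}\label{eq:line}
 \beta(v)<(n-2)/12.
\end{equation}
This bound is implicit in \cite{GSZ}.

\section{Planes in dimensions eight to ten}\label{sec:planes}
\begin{proposition}\label{prop:plane}
For $n\in\{8,9,10\}$, every rational plane $W\subset\R^n$ with full support
satisfies $\beta(W)\le b_n$.
\end{proposition}

Here $\Phi$ has weight $3/2$ and character $\varepsilon^{2n+3}$. The three
bounds can be written as
\[
 b_8=\frac5{12}+\frac1{20},\qquad b_9=\frac6{12}+\frac1{24},\qquad
 b_{10}=\frac7{12}+\frac1{24}.
\]
We may assume that $\beta(W)>(n-3)/12$, so that $U$ is a sum of cuspidal
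modules $U_{m,\chi}$.

\subsection{Dimension eight and the module with $m=6$}
Let $n\in\{8,9,10\}$, and suppose that $\C\eta$ is a summand of $U$. Apply the
$G$-equivariant projection $U\to\C\eta$ to the coefficients in
\eqref{eq:decomp}. The result is $\eta\Psi$ with $\Psi\in\cT$, and it obeys
the same transformation law as $\Phi$. It is nonzero because the $h_\mu$ span
$U$.

Thus $\Psi$ has weight one and character $\varepsilon^{2n+2}$. By
Lemma~\ref{lem:restrict}, it vanishes on every rational line of $W$. By
continuity it vanishes on $W$, and so it is zero. This is a contradiction.

Every summand of $U$ therefore has $m\ge10$, and
$\beta(W)\le(n-3)/12+1/20$. This proves the proposition for $n=8$.

\subsection{Dimensions nine and ten}
Let $n\in\{9,10\}$, and suppose that $\beta(W)>b_n$. Then $\alpha>1/48$, so
every summand of $U$ has $m<12$. Only $m=10$ remains, and
\[
 \Phi=f_1\Psi_1+f_3\Psi_3\qquad\text{with }\Psi_1,\Psi_3\in\cT.
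\]
Put $D=q\,d/dq$, and let $\nabla^2$ be the Laplacian of $W$. The heat operator
$\cH=D+\nabla^2/(8\pi^2)$ annihilates $\cT$. Hence
\begin{equation}\label{eq:heat}
 \cH^j\Phi=(D^jf_1)\Psi_1+(D^jf_3)\Psi_3\qquad(j\ge0).
\end{equation}
By \eqref{eq:f}, the Wronskian $f_1Df_3-f_3Df_1$ is not identically zero.

The first nonzero Taylor term of $\Phi$ at $z=0$ is
$(2\pi i)^n\eta^{2n+3}p(z)$, where $p$ is the restriction of $z_1\cdots z_n$
to $W$. We show that $p$ has two incompatible properties. The passage from
zeros to reflections follows the same principle as Wang's treatment of the
singular weight \cite{Wang}.

\paragraph{Reflection symmetry.}
Let $\ell=W\cap\{z_i=0\}$ be a zero line of $p$. It is rational, and $\Phi$
vanishes on $\ell\otimes\C$. Differentiate the transformation law of
$(f_1,f_3)$ and use \eqref{eq:heat}. This gives
\[
 (\cH\Phi)|_{7/2}\,g=\varepsilon(g)^{2n+3}
 \Bigl(\cH\Phi+\frac{c}{4\pi i(c\tau+c')}\,\Phi\Bigr).
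\]
Consequently the restriction of
\[
 F=\eta^{-5}\bigl(\cH\Phi-\tfrac1{40}\Phi\bigr)
 =\frac{Df_1-f_1/40}{\eta^5}\,\Psi_1+\frac{Df_3-f_3/40}{\eta^5}\,\Psi_3
\]
to $\ell\otimes\C$ has weight one and character $\varepsilon^{2n-2}$. Both
numerators are $O(q^{9/40})$, and $9/40>5/24$. Since $2n-2\in\{16,18\}$,
Lemma~\ref{lem:restrict} shows that $F$ vanishes on $\ell\otimes\C$. So do
$\Phi$ and $\cH\Phi$. As the Wronskian is nonzero, so do $\Psi_1$ and
$\Psi_3$.

Write $\Psi_j=\sum_{\mu\in W} a_j(\mu)q^{\norm\mu^2/2}e(\mu\cdot z)$, with
$a_j=0$ outside $P\cC$. Let $\sigma$ be the reflection of $W$ in $\ell$. The
only vectors with the same length as $\mu$ and the same projection on $\ell$
are $\mu$ and $\sigma\mu$. Vanishing on $\ell$ therefore means that
$a_j(\sigma\mu)=-a_j(\mu)$. Hence $\Phi\circ\sigma=-\Phi$, and
\[
 p\circ\sigma=-p.
\]

Let $M$ be the number of distinct zero lines of $p$. We have $M\ge2$, because
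the coordinates span the dual of $W$. Reflection in any one of these lines
permutes them all, so they are equally spaced at angles $\pi/M$. The
reflections in two adjacent lines compose to a rotation through $2\pi/M$. This
rotation preserves $p$ and $W\cap\Q^n$. Its trace is thus rational, and
$M\in\{2,3,4,6\}$.

\paragraph{The biharmonic equation.}
By \eqref{eq:heat} and the nonvanishing of the Wronskian, $\cH^2\Phi$ is a
combination of $\Phi$ and $\cH\Phi$ with coefficients meromorphic in $\tau$.
Those two functions vanish to order at least $n-2$ at $z=0$. The term of
degree $n-4$ in $\cH^2\Phi$ is a nonzero constant times
$\eta^{2n+3}\nabla^4p$. Therefore $\nabla^4p=0$.

Choose polar coordinates $(\rho,\varphi)$ in which $\varphi=0$ is a zero line.
A homogeneous biharmonic polynomial of degree $n$ that is odd in $\varphi$ has
the form
\[
 p=\rho^n\bigl(a\sin n\varphi+b\sin(n-2)\varphi\bigr).
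\]
Here $a\ne0$, since otherwise $\norm z^2$ would divide a product of real
linear forms. Also $b\ne0$, since otherwise $M=n>6$.

Invariance under rotation through $2\pi/M$ now makes $M$ divide both $n$ and
$n-2$. Thus $M=2$, and one of the two zero lines has multiplicity at least
five. But the angular factor of $p$ is a nonzero solution of a linear
differential equation of order four with constant coefficients. Its zeros
therefore have order at most three. This contradiction completes the proof of
Proposition~\ref{prop:plane}.\qed

\section{Lattice coverings and the norm bound}\label{sec:lattice}
The Korkin--Zolotarev framework of this section is that of \cite{TZ}. The
decomposition into runs in the next proof is adapted from their
eight-dimensional plane argument. We give both with full proofs.

\subsection{A product inequality}
Let $\gamma_l$ be the ratio of the geometric to the arithmetic mean of
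$1,3/4,\dots,(3/4)^{l-1}$. With $e^{2t}=4/3$, we have
$\gamma_l=l\sinh t/\sinh lt$. Thus $\gamma_l$ decreases with $l$.

\begin{lemma}\label{lem:product}
Let $0<y_1\le\dots\le y_k$. Suppose that
\[
 \sum_{i\le r}x_i\ge\sum_{i\le r}y_i\quad(1\le r\le k),\qquad
 x_{i+1}\ge\tfrac34x_i\quad(1\le i<k).
\]
Then $\prod x_i\ge\gamma_k^k\prod y_i$.
\end{lemma}
\begin{proof}
These inequalities define a polyhedron in the open positive orthant. Each of
its points is a convex combination of vertices plus a nonnegative vector. The
function $\sum\log x_i$ is concave and increasing, so we may assume that $x$
is a vertex.

Cut $1,\dots,k$ into maximal runs on which $x_{i+1}=\frac34x_i$. If the $r$th
sum inequality is tight and $r<k$, the two neighboring sum inequalities give
$x_r\le y_r\le y_{r+1}\le x_{r+1}$. Hence $r$ ends a run. If there are $j$
runs, exactly $k-j$ ratio inequalities are tight. A vertex needs $k$ tight
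inequalities, so the sum inequality is tight at the end of every run.

It follows that $x$ and $y$ have the same arithmetic mean on each run. On a
run of length $l$, the geometric mean of $x$ is $\gamma_l$ times that mean.
It is therefore at least $\gamma_k$ times the geometric mean of $y$ on the
run. Multiplying over the runs proves the lemma.
\end{proof}

\subsection{Long integer directions}
\begin{proposition}\label{prop:norm}
Let $n\in\{8,9,10\}$. If $v\in\Z_{>0}^n$ is primitive and $\beta(v)\ge T_n$,
then $\norm v^2<A_n$.
\end{proposition}
\begin{proof}
Put $k=n-1$ and $W_0=\R v$. For $1\le i\le k$, let $u_i$ be a shortest nonzero
vector in the projection of $\Z^n$ on $W_{i-1}^\perp$. Set
$W_i=W_{i-1}+\R u_i$ and $x_i=3\norm{u_i}^2$. Each $W_i$ is rational and has
full support.

The projection of $\Z^n$ on $v^\perp$ has covolume $1/\norm v$, and each $u_i$
is primitive in its lattice. Hence
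\[
 x_1\cdots x_k=3^k/\norm v^2.
\]
The vector $u_{i+1}$ lifts to the preceding projected lattice with a component
along $u_i$ of length at most $\norm{u_i}/2$. Minimality of $u_i$ then gives
$x_{i+1}\ge\frac34x_i$.

Next take a point of $\cC$ nearest to $W_i$. Translating it by a multiple of
an integer lift of $u_i$ preserves its distance from $W_i$. We can thus make
its component along $u_i$ at most $\norm{u_i}/2$ in length. This proves
$\beta(W_{i-1})\le\beta(W_i)+x_i/12$, and so
\[
 x_1+\dots+x_r\ge12\bigl(T_n-\beta(W_r)\bigr).
\]

Use Proposition~\ref{prop:plane} for $r=1$, and use the bound
$12\beta(W_r)\le k-r$ of Theorem~\ref{thm:gap} for $r\ge2$. The hypotheses of
Lemma~\ref{lem:product} then hold with
\[
 y_1=12(T_n-b_n),\qquad y_2=12b_n-(k-2),\qquad y_3=\dots=y_k=1.
\]
Therefore $\norm v^2\le3^k/(\gamma_k^ky_1y_2)$. The numerical values are
\[
\begin{array}{c|ccc|r}
n&y_1&y_2&\gamma_k^k>&\norm v^2<\\\hline
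8&4/85&3/5&0.32&243\,000\\
9&29/330&1/2&0.188&795\,000\\
10&3/22&1/2&0.094&3\,072\,000
\end{array}
\]
and each bound is below $A_n$.
\end{proof}

\subsection{Real rays and the critical radius}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
If the ray through $u$ contains no nonzero integer vector, then
$\dim W_u\ge2$. Proposition~\ref{prop:plane} and Theorem~\ref{thm:gap} give
\[
 \beta(W_u)\le\max\{b_n,(n-3)/12\}=b_n<T_n.
\]
By \eqref{eq:kronecker}, the ray enters an open ball of radius $\sqrt{T_n}$.
An integer ray attains its least distance from $\cC$ at a positive time, by
periodicity. Proposition~\ref{prop:norm} now proves (ii).

By (i) and (ii), the set of primitive positive $v$ with $\beta(v)\ge T_n$ is
nonempty and finite. Hence $\Delta_n$ is attained and is at least $T_n$. By
\eqref{eq:line} it is less than $(n-2)/12$. Finally, an integer ray meets a
closed ball of radius $\sqrt{\Delta_n}$ because $\beta(v)\le\Delta_n$. All
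other positive rays are covered by (ii).
\end{proof}

\section{Scope and further questions}\label{sec:scope}
\subsection{What remains to be verified}
The argument uses Theorems~\ref{thm:SS} and~\ref{thm:one}, classical facts
about theta functions and lattices, and the arithmetic displayed above. It
uses no value of $\Delta_n$ in a lower dimension and no computer search.

The price is weaker constants. The computations of \cite{TZ} give the plane
bounds $19/42$, $31/60$ and $3/5$. Their censuses reach squared norms $13699$,
$45959$ and $20000$, so they do not by themselves establish \eqref{eq:F}. That
statement is true by the full theorems of \cite{TZ,K2}, but quoting them would
be circular. The prime sieve for lines in \cite{K2} is designed for statements
of this kind. We have not run it with our bounds.

\subsection{Further questions}
Each $T_n$ lies strictly between $(n-3)/12$ and $(n-2)/12$. For a line near
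this threshold, dividing the theta product by $\eta^{n-3}$ leaves theta
coefficients that are cusp forms of weight one, to which the Serre--Stark
theorem does not apply. A proof of \eqref{eq:F} along the present lines would
need a sharp bound for their order of vanishing.

A more accessible problem is to decide which integers $m$ occur in
Theorem~\ref{thm:gap} for given $n$ and $d$. The bounds $19/42$, $31/60$,
$37/72$, $43/84$ and $23/45$ found in \cite{TZ} for exceptional planes
correspond to $m=14,30,36,42,45$. Excluding further values of $m$ would lower
both $b_n$ and $A_n$.

\end{document}
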